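\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Trace}

\begin{document}
\title[A short disproof of the generalized Chen's conjecture]{A short variational disproof of the generalized Chen's conjecture on biharmonic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize Ou and Tang disproved the generalized Chen's conjecture by finding proper biharmonic hyperplanes in negatively curved conformally flat $5$-spaces. We give a short proof of their theorem, for the whole range of parameters. In dimension four the bienergy of the maps involved is a Euclidean $L^2$-norm squared, and biharmonicity follows from one differentiation and an integration by parts. The biharmonic hypersurface equations, the Ricci tensor and the second fundamental form are not used.}
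\end{quote}

\section{The bienergy and the generalized Chen's conjecture}

Throughout, manifolds, metrics and maps are of class $C^\infty$.

\medskip
Let $\varphi:(M,g)\to(N,h)$ be a map with tension field $\tau(\varphi)=\Tr_g\nabla\dd\varphi$. It is a {\bf biharmonic map} if
\begin{equation}\label{BTF}
\tau^2(\varphi):=\Tr_g(\nabla^\varphi)^2\tau(\varphi)-\Tr_gR^N(\dd\varphi,\tau(\varphi))\dd\varphi=0,
\end{equation}
with the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. This is the Euler--Lagrange equation of the {\bf bienergy}
\[
E_2(\varphi)=\frac12\int|\tau(\varphi)|_h^2\,\dd v_g .
\]
A {\bf biharmonic submanifold} is one whose inclusion is biharmonic for the induced metric. Minimal submanifolds, which are those with $\tau=0$, are the trivial examples, and the others are called {\bf proper}.

\medskip
Chen \cite{CH} conjectured that Euclidean spaces contain no proper biharmonic submanifolds. Caddeo, Montaldo and Oniciuc \cite{CMO} proposed the following extension.

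\medskip
{\bf The generalized Chen's conjecture:} a manifold of non-positive sectional curvature contains no proper biharmonic submanifold.

\medskip
For hypersurfaces of Euclidean and hyperbolic spaces, a proof is given in the recent preprint of Fu, Hong and Yang \cite{FHY}, who credit the Euclidean case to Abraham. In variable curvature the conjecture fails. Ou and Tang \cite{OT} showed that, for $A,B>0$ and $0<t<1/2$, the metric $(Az+B)^{-2t}(\sum_{i=1}^4\dd x_i^2+\dd z^2)$ on the half-space $z>0$ is negatively curved and makes every hyperplane of slope $\sqrt{2t/(1-2t)}$ proper biharmonic.

\medskip
Their proof starts from Ou's system of equations for biharmonic hypersurfaces \cite{Ou}. Using an explicit adapted frame, it evaluates the shape operator, the gradient and Laplacian of the mean curvature, and the normal and tangential parts of the ambient Ricci operator on the unit normal. The simplest proof we know of in the literature is the later one of Tang and Ou \cite{TO}. It avoids the explicit frame by working out how each of these quantities changes with the conformal factor. Wang, Qin and Chen \cite{WQC} follow a similar route for $f$-biharmonic hyperplanes.

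\medskip
The aim of this paper is to prove the theorem of Ou and Tang (Theorem \ref{MT}) without computing any of these quantities. We differentiate the bienergy itself along the straight-line variations $\varphi+\varepsilon V$. In dimension four it equals $\frac12\int|Q|^2$, with Euclidean norm and measure, for an explicit vector $Q$. Since $Q$ is normal at a hyperplane, only one of its components has to be differentiated.

\medskip
The examples are those of \cite{OT}, and the criterion in Theorem \ref{crit} is a divergence form of the one in \cite[Theorem 2.6]{TO}. Our contribution is the proof. Working with the functional in place of (\ref{BTF}) is a known device for equivariant maps \cite{MR}, \cite{MOR}, although we make no symmetry reduction. The special role of dimension four for the bienergy is also familiar from its stress-energy tensor \cite{LMO}.

\section{Biharmonic hyperplanes in conformally flat $5$-spaces}

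We write $\langle\,,\rangle$, $|\cdot|$ and $D$ for the Euclidean inner product, norm and gradient of $\R^n$. Two textbook formulas on conformal changes will be used \cite[Theorem 1.159]{Be}. If $h=w^2\langle\,,\rangle=f^{-2}\langle\,,\rangle$ with $w=1/f>0$, then the Christoffel symbols of $h$ are given by
\begin{equation}\label{Gam}
w\,\Gamma(X,X)=2\langle Dw,X\rangle X-|X|^2Dw,
\end{equation}
and the plane spanned by Euclidean orthonormal vectors $X,Y$ has sectional curvature
\begin{equation}\label{sec}
K=f\,\big(D^2f(X,X)+D^2f(Y,Y)\big)-|Df|^2 .
\end{equation}
The only other result we quote is the equivalence of the two usual definitions of biharmonicity.

\begin{theorem}[Jiang \cite{Ji}]\label{Jiang}
If $\varphi_\varepsilon$ is a compactly supported variation of $\varphi:(M,g)\to(N,h)$ with variation field $V$, then
\[
\frac{\dd}{\dd\varepsilon}\Big|_{0}E_2(\varphi_\varepsilon)=\int h(\tau^2(\varphi),V)\,\dd v_g .
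\]
Here $g$ is kept fixed, and $E_2$ is taken over a compact domain containing the support of the variation.
\end{theorem}

Now let $w$ be a positive function on an open set $U\subset\R^5$, and let $M$ be the part in $U$ of a hyperplane with Euclidean unit normal $\xi$. From here on, $\nabla$, $\dv$, $\Delta=\dv\nabla$ and $\dd y$ are the \emph{Euclidean} gradient, divergence, Laplacian and measure of $M$. A subscript $\xi$ denotes differentiation in the constant direction $\xi$, so that $Dw=\nabla w+w_\xi\,\xi$ along $M$.

\begin{theorem}\label{crit}
The hypersurface $M$ of $(U,h=w^2\langle\,,\rangle)$ is minimal if and only if $w_\xi=0$ on $M$. It is biharmonic if and only if
\begin{equation}\label{PDE}
\dv\,(w\nabla w_\xi-3w_\xi\nabla w)=4w_\xi w_{\xi\xi}\quad\text{on }M.
\end{equation}
\end{theorem}

\begin{proof}
The induced metric $g$ has $\dd v_g=w^4\dd y$ and $\Delta_g=w^{-4}\dv(w^2\nabla\,\cdot\,)$. For any map $\psi:(M,g)\to(U,h)$ put $\tilde w=w\circ\psi$ and $Q(\psi)=w^2\tilde w\,\tau(\psi)$. Then
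\[
E_2(\psi)=\frac12\int|Q(\psi)|^2\,\dd y .
\]
Since $\tau(\psi)=\Delta_g\psi+\Tr_g\Gamma(\dd\psi,\dd\psi)$, formula (\ref{Gam}) and the chain rule give
\begin{equation}\label{Q}
Q(\psi)=\tilde w\,\Delta\psi+2\,\dd\psi\Big(\frac{\tilde w}{w}\nabla w+\nabla\tilde w\Big)-|\dd\psi|^2\,(Dw)\circ\psi .
\end{equation}
For the inclusion $\varphi$ this is $Q(\varphi)=4\nabla w-4Dw=-4w_\xi\,\xi$, which proves the first assertion.

Let $\psi=\varphi+\varepsilon(X+v\xi)$, where $X$ is a tangent vector field and $v$ a function on $M$, both compactly supported, and $\varepsilon$ is small. Then $\langle\dd\psi,\xi\rangle=\varepsilon\,\dd v$ and $|\dd\psi|^2=4+2\varepsilon\dv X+O(\varepsilon^2)$, so (\ref{Q}) yields
\[
\frac{\dd}{\dd\varepsilon}\Big|_{0}\langle Q(\psi),\xi\rangle
=w\Delta v+4\langle\nabla w,\nabla v\rangle-4w_{\xi\xi}\,v-2w_\xi\dv X-4X(w_\xi).
\]
Because $Q(\varphi)=-4w_\xi\,\xi$, the first variation of $E_2$ is the integral of this expression times $-4w_\xi$. The two terms containing $X$ then add up to $8\dv(w_\xi^2X)$, whose integral is zero. Integrating the others by parts, we get
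\[
\frac{\dd}{\dd\varepsilon}\Big|_{0}E_2(\psi)
=-4\int\big[\Delta(ww_\xi)-4\dv(w_\xi\nabla w)-4w_\xi w_{\xi\xi}\big]\,v\,\dd y .
\]
By Theorem \ref{Jiang}, $\varphi$ is biharmonic exactly when the bracket vanishes, and this is (\ref{PDE}).
\end{proof}

We denote points of $\R^5=\R^4\times\R$ by $(x,z)$.

\begin{corollary}\label{ode}
Suppose that $w=w(z)$ and that $M$ is given by $z=\langle a,x\rangle+c$, where $a\in\R^4$ and $c\in\R$. Then $M$ is minimal if and only if $w'=0$ on $M$, and biharmonic if and only if
\begin{equation}\label{ODE}
\big[\,|a|^2(ww''-3w'^2)-2w'^2\,\big]'=0\quad\text{on }M.
\end{equation}
\end{corollary}

\begin{proof}
Take $\xi=q(-a,1)$ with $q=(1+|a|^2)^{-1/2}$. Then $w_\xi=qw'$, $w_{\xi\xi}=q^2w''$, and $\nabla z$ is a constant vector with $|\nabla z|^2=1-q^2=q^2|a|^2$. So the two sides of (\ref{PDE}) are $q^3|a|^2(ww''-3w'^2)'$ and $2q^3(w'^2)'$.
\end{proof}

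\begin{remark}
With $w=1/f$, the left side of (\ref{ODE}) is $-f^{-5}$ times
\[
|a|^2f^2f'''+(4-|a|^2)ff'f''-4(2+|a|^2)f'^3 .
\]
Thus (\ref{ODE}) is the third order equation of \cite{OT}, written so as to display a first integral. We shall see that this integral is zero for the counterexamples.
\end{remark}

\section{The Ou--Tang hyperplanes are counterexamples to the conjecture}

In this section $A,B>0$ and $c$ are constants, $\R^n_+=\{(x,z)\in\R^{n-1}\times\R: z>0\}$, and
\[
h_t=(Az+B)^{-2t}\Big(\sum_{i=1}^{n-1}\dd x_i^2+\dd z^2\Big).
\]

\begin{lemma}\label{L1}
If $0<t<1/2$ and $|a|^2=\frac{2t}{1-2t}$, then the hyperplane $z=\langle a,x\rangle+c$ is proper biharmonic in $(\R^5_+,h_t)$.
\end{lemma}

\begin{proof}
The function $w=(Az+B)^{-t}$ satisfies $w'\ne0$ and $ww''=(1+\frac1t)w'^2$. Hence the bracket in (\ref{ODE}) equals $\big((\frac1t-2)|a|^2-2\big)w'^2=0$, and Corollary \ref{ode} applies.
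\end{proof}

\begin{example}
The choice $t=1/4$ gives slope $1$. So $z=x_1$ is proper biharmonic in $\R^5_+$ with the metric $(z+1)^{-1/2}(\sum_{i=1}^4\dd x_i^2+\dd z^2)$.
\end{example}

\begin{lemma}\label{L2}
If $0<t<1$ and $n\geq2$, then all sectional curvatures of $(\R^n_+,h_t)$ are negative.
\end{lemma}

\begin{proof}
The function $f=(Az+B)^t$ is positive and concave, and $Df\neq0$. So $K\leq-|Df|^2<0$ by (\ref{sec}).
\end{proof}

The two lemmas together prove the theorem of Ou and Tang.

\begin{theorem}\label{MT}
Let $A,B>0$, $c\in\R$ and $t\in(0,1/2)$, and let $a\in\R^4$ be any point of the sphere $S^3\Big(\sqrt{\frac{2t}{1-2t}}\,\Big)$. Then $(\R^5_+,h_t)$ has strictly negative sectional curvature, and
\[
\varphi(x_1,\dots,x_4)=\Big(x_1,\dots,x_4,\sum_{i=1}^4a_ix_i+c\Big),
\]
with the induced metric on its domain, is a proper biharmonic isometric immersion into $(\R^5_+,h_t)$. In particular, the generalized Chen's conjecture has infinitely many counterexamples.
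\end{theorem}

The domain of $\varphi$, written $\R^4$ in \cite{OT}, is understood to be the half-space $\langle a,x\rangle+c>0$, on which $\varphi$ takes values in $\R^5_+$. As $c$ varies, the images foliate $\R^5_+$.

\medskip
In \cite{OT}, higher codimensions are reached by taking products with Euclidean spaces. One can also keep the curvature strictly negative.

\begin{corollary}
For every $k\geq1$, some manifold of negative sectional curvature contains a proper biharmonic submanifold of codimension $k$.
\end{corollary}

\begin{proof}
Let $0<t<1/2$. The space $(\R^{4+k}_+,h_t)$ is negatively curved by Lemma \ref{L2}. Changing the signs of the coordinates $x_i$ with $i>4$ is an isometry, so its fixed set $(\R^5_+,h_t)$ is totally geodesic. The connection and the curvature tensor of the larger space therefore restrict to those of the smaller one. Hence the immersion of Theorem \ref{MT} still has $\tau\neq0$ and $\tau^2=0$ as a map into $\R^{4+k}_+$.
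\end{proof}

\end{document}
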